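\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[On the least order of retaining perturbations]{On the least order of perturbations retaining given conservation laws of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper concerns the terms that can be added to the KdV equation without destroying a prescribed set of its conservation laws. Let the set consist of $r$ independent laws, and let $d\ge2$ be the highest order of their generating functions. We prove that every smooth perturbation of order less than $d+2r-3$ which retains these laws is a linear combination of the KdV flows, and hence retains all the laws. The bound is exact for every such set, and one formula describes the perturbations of order $d+2r-3$. Consequently, a perturbation of order $N\ge1$ outside the KdV hierarchy retains at most $(N+7)/4$ independent laws. Polynomial perturbations of the least order are given for mass, momentum and energy.\vspace{3mm}

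\noindent\textbf{Keywords:} conservation laws, perturbed equations, KdV hierarchy, finite-gap solutions.

\noindent\textbf{MSC[2020]:} 35Q53, 37K10, 14H70.
\end{abstract}

\maketitle

\section{Introduction}

A conserved quantity of an ideal model seldom survives a correction to that model. Let $\langle\rho\rangle=\int\rho\,dx$ be conserved by an evolution equation $u_t=K$, and let $\gamma=\delta\rho/\delta u$ be its generating function. On solutions of the perturbed equation $u_t=K+\lambda F$ it obeys the balance law
\[
\partial_t\langle\rho\rangle=\lambda\langle\gamma F\rangle .
\]
Accordingly, we say that $F$ \emph{retains} $\gamma$ if, locally,
\begin{equation}\label{ret}
\gamma F=DA
\end{equation}
for some function $A$ of $x$, $u$ and derivatives of $u$. Here $u_j=\partial_x^ju$ and $D=\partial_x+\sum_j u_{j+1}\partial_{u_j}$.

\medskip\noindent\textbf{Remarks}
\begin{itemize}
\item We write $\ord F\le N$ if $F$ depends only on $x,u_0,\dots,u_N$. A perturbation is any smooth function on a connected open set in these variables. It need not be polynomial.
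\item If $\ord DA\le m$ with $m\ge0$, then locally $\ord A\le m-1$.
\item We write $a\equiv b$ if $a-b$ is a total derivative.
\end{itemize}

Samokhin \cite{Sam} looked for low-order perturbations retaining one chosen law. He proposed the family $F=\gamma^{-1}D(\gamma^2\Phi)$ and applied it to the momentum and the energy of KdV. This gives sufficient conditions, for one law at a time.

Equations with several prescribed conserved densities were constructed by Galindo \cite{Gal}. Normal forms of equations with one or two low-order laws are given in \cite{PS}. The most general result known to us is that of Popovych and Bihlo \cite[Theorem 23]{PB}, who express all evolution equations with $r$ given densities through Wronskians and one arbitrary function. For a generic choice of that function the order of the equation is high. The formula does not tell which choices make the leading terms cancel, so it does not yield the perturbations of a given low order.

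In this paper we solve the latter problem for KdV. We treat any finite set of its conservation laws that contains a law beyond mass and momentum. We find the exact order at which the first perturbation outside the KdV hierarchy appears, and we describe all retaining perturbations up to and including that order.

The proof attaches to a low-order perturbation a first integral of a family of stationary KdV equations. This integral satisfies an overdetermined linear system, which forces it to be an entire function. It is therefore constant on the Jacobians of the spectral curves, and this makes the perturbation a symmetry of KdV.

\section{KdV and its conservation laws}

We take the equation in the form
\[
u_t=K,\qquad K=u_3+2uu_1 .
\]
The generating functions of its $x,t$-independent conservation laws are spanned by
\[
g_0=\tfrac32,\quad g_1=u,\quad g_2=u_2+u^2,\ \dots,\qquad
Dg_{n+1}=\bigl(D^3+\tfrac43uD+\tfrac23u_1\bigr)g_n .
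\]
The first three correspond to mass, momentum and energy. For $n\ge1$ the polynomial $g_n$ has no constant term and equals $u_{2n-2}$ plus terms of lower order. The \emph{hierarchy} is the linear span of the flows $K_n=Dg_n$.

Put $\partial_K=\sum_j(D^jK)\partial_{u_j}$ and
\[
[K,F]=\partial_KF-D^3F-2D(uF).
\]
We use two classical facts.
\begin{itemize}
\item[(K1)] Every $g_mK_n$ is the total derivative of a polynomial in the $u_j$, and $\partial_Kg_n=(D^3+2uD)g_n$. See \cite{Olv}.
\item[(K2)] The local symmetries of KdV are spanned by the $K_n$, the Galilean symmetry and the scaling symmetry. The last two depend on $t$. Thus a function $F(x,u,\dots,u_N)$ with $[K,F]=0$ belongs to the hierarchy. See \cite{IS} and \cite[Ch.~4]{KV}.
\end{itemize}

Let $V$ be an $r$-dimensional subspace of the span of the $g_n$. Choose a basis $\gamma=(\gamma_1,\dots,\gamma_r)$ in which $\gamma_j$ is $g_{n_j}$ plus a combination of lower $g_n$, with $n_1<\dots<n_r$. If $n_1=0$, take $\gamma_1=1$. Put
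\[
d_j=2n_j-2,\qquad d=d_r,\qquad \nu=d+r-1,\qquad N_V=d+2r-3 .
\]
We assume throughout that $d\ge2$. Let $W_j$ be the Wronskian of $\gamma_1,\dots,\gamma_j$ with respect to $D$, let $W_0=1$, and put
\[
\omega_j=W_j/W_{j-1},\qquad B_j=-\omega_j^{-1}\circ D\circ\omega_j .
\]
The ordinary differential equation $W_r=0$ has order $\nu$.

\begin{theorem}\leavevmode
\begin{itemize}
\item[(a)] A perturbation of order less than $N_V$ retains $V$ if and only if it belongs to the hierarchy.
\item[(b)] Near a jet where $W_1\cdots W_{r-1}\ne0$, the perturbations of order at most $N_V$ that retain $V$ are exactly
\[
F=B_1\cdots B_{r-1}\Bigl(\frac{\partial X}{\partial u_{\nu-1}}\Bigr),
\]
where $X(x,u,\dots,u_{\nu-1})$ is a first integral of $W_r=0$.
\item[(c)] For every $V$ there is a rational $x$-independent perturbation of order $N_V$ that retains $V$ and lies outside the hierarchy. The least order of a polynomial perturbation with these two properties is $N_V$ or $N_V+2$. It is $N_V$ if $r\le2$, and also if $V$ is spanned by $g_0,g_1,g_2$.
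\end{itemize}
\end{theorem}

Parts (b) and (c) are proved in this section and by the examples of Section~\ref{ex}. Part (a) is proved in Section~\ref{stat}. Its proof does not use (c).

\begin{corollary}
Let $F$ be a perturbation of order $N\ge1$ outside the hierarchy. Then $F$ retains no KdV law whose generating function has order $N+2$ or more, and it retains at most $(N+7)/4$ independent KdV laws. Both bounds are attained.
\end{corollary}

\begin{proof}
The first claim is (a) with $r=1$, and it is exact by (c). If $F$ retains $r\ge3$ independent laws, then $d\ge2r-4\ge 2$, so $N\ge N_V\ge4r-7$. By (c), equality occurs when $V$ is spanned by $g_0,\dots,g_{r-1}$. For $r\le2$ the second bound is trivial.
\end{proof}

\subsection{Transformations that retain several laws}

We work where $W_1\cdots W_{r-1}\ne0$. For $1\le j\le r$ let $w^j=(w^j_1,\dots,w^j_{j-1},1,0,\dots,0)$ be the row determined by
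\[
w^j\cdot D^l\gamma=0\qquad(0\le l\le j-2).
\]
By Cramer's rule, $W_{j-1}w^j$ is polynomial and $w^j\cdot D^{j-1}\gamma=\omega_j$.

Put $\nu_j=d_j+j-1$. Unless $\gamma_j=1$, we have $\ord w^j\le\nu_j-1$, and $\omega_j$ equals $u_{\nu_j}$ plus terms of lower order. In particular no $W_j$ vanishes identically. Note that $\nu_r=\nu$ and that $\nu_j\le\nu-3$ for $j<r$. We write $\omega=\omega_r$.

Differentiate the conditions that define $w^j$. The row $Dw^j$ is supported on the first $j-1$ places. Its product with $D^l\gamma$ is $0$ for $l\le j-3$ and $-\omega_j$ for $l=j-2$. These conditions determine it, so
\begin{equation}\label{w}
Dw^j=-\frac{\omega_j}{\omega_{j-1}}\,w^{j-1}\qquad(j\ge2).
\end{equation}

The first assertion of the next lemma is a factorized form of the representation in \cite{PB}. The second one controls the order.

\begin{lemma}\label{L1}
A perturbation $F$ retains $V$ if and only if
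\begin{equation}\label{Q}
F=B_1\cdots B_{r-1}Q,\qquad \omega Q=DX
\end{equation}
for some functions $Q$ and $X$. If $\gamma_iF=DA_i$ and $A=(A_1,\dots,A_r)$, one can take $X=w^r\cdot A$. For every $m\ge\nu-2$,
\begin{equation}\label{ord}
\ord F\le m+r-1\iff \ord Q\le m .
\end{equation}
\end{lemma}

\begin{proof}
Let $DA=\gamma F$. Put $X_j=w^j\cdot A$, $Q_1=F$, and $Q_{j+1}=-X_j/\omega_j$ for $j<r$. By \eqref{w},
\[
DX_j=\omega_jQ_j\qquad(1\le j\le r).
\]
Hence $Q_j=B_jQ_{j+1}$ for $j<r$, and \eqref{Q} holds with $Q=Q_r$, $X=X_r$.

Conversely, assume \eqref{Q}. Put $Q_r=Q$ and $X_r=X$, and for $j<r$ put $Q_j=B_jQ_{j+1}$ and $X_j=-\omega_jQ_{j+1}$. Find $A$ from the unitriangular system $w^j\cdot A=X_j$. Then \eqref{w} gives $w^j\cdot(DA-\gamma F)=0$ for all $j$, so $DA=\gamma F$.

For $j<r$, the coefficient in $B_j=-D-D\omega_j/\omega_j$ has order at most $\nu-2$. Thus $\ord Q\le m$ implies $\ord F\le m+r-1$. If $Q$ has order exactly $k>m$, then
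\[
\partial F/\partial u_{k+r-1}=(-1)^{r-1}\,\partial Q/\partial u_k
\]
does not vanish identically. This proves \eqref{ord}.
\end{proof}

\subsection{Transformations of the least order}

\begin{proof}[Proof of \textup{(b)}]
Since $N_V=(\nu-1)+r-1$, the inequality $\ord F\le N_V$ means $\ord Q\le\nu-1$. In that case $\ord DX\le\nu$, so $\ord X\le\nu-1$. For every function $X$ of this order,
\[
DX=\omega\,\partial X/\partial u_{\nu-1}+R,\qquad \ord R\le\nu-1,
\]
and $X$ is a first integral of $\omega=0$ exactly when $R=0$. Comparing the coefficients of $u_\nu$, we see that $\omega Q=DX$ holds if and only if $Q=\partial X/\partial u_{\nu-1}$ and $R=0$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}, given \textup{(a)}]
By (K1), the flow $K_1=u_1$ retains $V$ with polynomial $x$-independent $A_i$. Its order is $1\le N_V$. Hence $I=w^r\cdot A$ is a rational first integral of $W_r=0$. It is not constant, because $u_1\neq0$.

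The linear map $X\mapsto F$ in (b) has a finite-dimensional kernel. Indeed, if $F=0$ then $A$ is constant, and $X$ is a constant combination of the entries of $w^r$. So $X=I,I^2,I^3,\dots$ generate an infinite-dimensional space of rational perturbations of order at most $N_V$. Only a finite-dimensional subspace of it lies in the hierarchy. By (a), its other elements have order exactly $N_V$.

To obtain polynomial perturbations, expand the Wronskian
\[
W(\gamma_1,\dots,\gamma_r,a)=\sum_{j=0}^rM_jD^ja
\]
and put $F=\sum_j(-D)^j(uM_j)$. Then $\gamma_iF\equiv u\,W(\gamma_1,\dots,\gamma_r,\gamma_i)=0$. We have $M_r=W_r$ and $M_{r-1}=-DW_r$, while the other $M_j$ have order at most $\nu+1$. Therefore
\[
F=2(-1)^ru\,W_{r-1}\,u_{\nu+r}+\text{terms of lower order}.
\]
Its order is $\nu+r=N_V+2$. Its leading coefficient is not constant, so it lies outside the hierarchy.

Now let a polynomial $F$ of order at most $N_V+1$ retain $V$. The $A_i$ are then polynomial, so $Q$ is polynomial in $u_\nu$. By \eqref{ord}, $\ord Q\le\nu$. Hence $\ord X\le\nu-1$, and $\omega Q=DX$ has degree at most one in $u_\nu$. It follows that $Q$ does not depend on $u_\nu$, and so $\ord F\le N_V$.

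Thus the least polynomial order is $N_V$ or $N_V+2$. The cases listed in (c) are settled in Section~\ref{ex}.
\end{proof}

\section{Stationary KdV equations}\label{stat}

For $c=(c_1,\dots,c_{r-1})$ consider the stationary equation
\begin{equation}\label{nov}
\gamma^c:=\gamma_r+c_1\gamma_1+\dots+c_{r-1}\gamma_{r-1}=0 .
\end{equation}
It has the form $u_d=f(c,p)$, where $p=(u_0,\dots,u_{d-1})$ and $f$ is a polynomial. Let $M=\mathbb C^{r-1}\times\mathbb C^d$ be the space of pairs $(c,p)$.

A bar denotes restriction to solutions of \eqref{nov}: each $u_j$ with $j\ge d$ is replaced by the corresponding polynomial in $(c,p)$. The operator $D$ restricts to the vector field
\[
T=\partial_x+\bar D,\qquad \bar D=\sum_{j<d-1}u_{j+1}\partial_{u_j}+f\,\partial_{u_{d-1}} .
\]
By (K1), $\partial_K$ is tangent to \eqref{nov} and its differential consequences. It therefore restricts to a polynomial vector field $\bar K$ on $M$, with $\bar Kc_i=0$.

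For $r\ge2$ let $v=W_{r-2}w^{r-1}$, a polynomial row. Define the operator
\[
P=\sum_{i,j<r}\bar v_i\bar v_j\,\partial_{c_i}\partial_{c_j}\quad(r\ge2),\qquad
P=\partial_{u_{d-1}}^2\quad(r=1).
\]
We shall see that a perturbation of order less than $N_V$ produces a solution of
\begin{equation}\label{sys}
T\varphi=0,\qquad P\varphi=0 .
\end{equation}

\subsection{Analytic continuation}

Let $\Sigma\subset M$ be the set of points such that $\gamma_1,\dots,\gamma_{r-1}$ are linearly dependent along the corresponding solution of \eqref{nov}. Solutions are analytic in $x$, so $\Sigma$ is the algebraic set given by $\bar D^k\bar W_{r-1}=0$ for all $k\ge0$. For $r=1$ it is empty.

\begin{lemma}\label{L2}
The complex codimension of $\Sigma$ in $M$ is at least two.
\end{lemma}

\begin{proof}
For $i<r$ let $\Sigma_i$ be the part of $\Sigma$ on which $\gamma_1,\dots,\gamma_{i-1}$ are independent along the solution, while $\gamma_1,\dots,\gamma_i$ are dependent. If $\gamma_i=1$, it is empty. Otherwise the solution satisfies a unique equation
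\[
\gamma_i+\sum_{j<i}c'_j\gamma_j=0,
\]
of order $d_i$. The solution is determined by $c'$ and $u_0,\dots,u_{d_i-1}$. By independence, $c_1,\dots,c_{i-1}$ are then determined by \eqref{nov} and by $c_i,\dots,c_{r-1}$. Hence the piecewise rational map
\[
(c,p)\mapsto(c';\,u_0,\dots,u_{d_i-1};\,c_i,\dots,c_{r-1})
\]
is injective on the constructible set $\Sigma_i$. It follows that
\[
\dim\Sigma_i\le d_i+r-1\le\dim M-2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
Let $\varphi$ be a smooth solution of \eqref{sys} near a real point of $\mathbb C\times(M\setminus\Sigma)$. Near that point, $\varphi$ is the restriction of an entire function on $\mathbb C\times M$.
\end{lemma}

\begin{proof}
The operators $P_0=P$ and $P_{k+1}=[T,P_k]$ have order at most two and annihilate every solution of \eqref{sys}. We claim that, over a point outside $\mathbb C\times\Sigma$, the symbol of $T$ and the second-order symbols of the $P_k$ have no common nonzero complex root.

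Let $(\tau,\eta,\xi)$ be a common root, with components dual to $(x,c,p)$. Transport it along the trajectory of $T$ by the cotangent lift. With $y=\xi_{d-1}$ and $\xi_{-1}=0$, the transport equations are
\begin{equation}\label{cot}
\eta_i'=\gamma_i\,y,\qquad \xi_j'=-\xi_{j-1}-f_{u_j}\,y .
\end{equation}
The symbol of $P_k$ is the $k$-th derivative of the symbol of $P$ along this lift. By analyticity, the symbol of $P$ vanishes along the whole local trajectory.

For $r=1$ this says that $y=0$. For $r\ge2$ it says that $v\cdot\eta=0$. Since the point is outside $\Sigma$, we can pass to a piece of the trajectory on which $W_1\cdots W_{r-1}\ne0$. By \eqref{w} and \eqref{cot}, the functions $Y_j=w^j\cdot\eta$, $j<r$, satisfy
\[
Y_1'=\omega_1y,\qquad Y_j'=-\frac{\omega_j}{\omega_{j-1}}\,Y_{j-1}\quad(j\ge2),\qquad Y_{r-1}=0 .
\]
So all the $Y_j$ vanish, and hence $\eta=0$ and $y=0$.

In both cases \eqref{cot} now gives $\xi_{d-2}=\dots=\xi_0=0$ in turn. As \eqref{cot} is linear, $\eta$ and $\xi$ also vanish at the initial point. Finally, the symbol of $T$ gives $\tau=0$. This proves the claim.

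Fix a point outside $\mathbb C\times\Sigma$. By the Nullstellensatz, every monomial of some degree $m$ in the covector lies in the ideal generated by finitely many of these symbols at that point. This is the surjectivity of a finite matrix. It therefore remains true, with holomorphic coefficients, on a ball around the point.

Thus on this ball every derivative of order $m$ of a solution is a linear combination of lower derivatives, with holomorphic coefficients that do not depend on the solution. The vector $\Phi$ of all derivatives of order less than $m$ satisfies a linear system
\[
d\Phi=\Gamma\Phi,
\]
where $\Gamma$ is a matrix of holomorphic one-forms on the ball.

Suppose a solution germ is given at some point of the ball. It may be a holomorphic germ, or a smooth germ at a real point. Integrating $d\Phi=\Gamma\Phi$ along rays from that point gives a holomorphic function on the whole ball which extends the germ. By the identity theorem it still satisfies \eqref{sys}.

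Every path in $\mathbb C\times(M\setminus\Sigma)$ is covered by finitely many such balls, so $\varphi$ continues analytically along every path. By Lemma~\ref{L2} this domain is simply connected, so the continuation is single-valued. It extends across $\mathbb C\times\Sigma$ by Riemann's extension theorem for sets of codimension two.
\end{proof}

\subsection{Entire first integrals}

We recall the algebro-geometric integration of \eqref{nov}. Put $h=d/2$, write $\gamma^c=\sum_{n=0}^{h+1}b_ng_n$, and set
\[
U=\sum_{n=1}^{h+1}b_n\sum_{i=0}^{n-1}g_iz^{n-1-i},\qquad
S(z)=U\,D^2U-\tfrac12(DU)^2+\bigl(\tfrac23u-\tfrac12z\bigr)U^2 .
\]
The following is classical. See \cite{DMN} and \cite[Ch.~IIIa]{Mum}, and also \cite[Section~2]{IVY}.
\begin{itemize}
\item[(K3)] Fix $c$. The polynomial $\bar S(z)$ has degree $2h+1$, and its coefficients are first integrals of $\bar D$ and $\bar K$. Its roots are simple on a dense open subset of $\mathbb C^d$. In that subset, each level set of $\bar S$ is isomorphic to $J\setminus\Theta$. Here $J$ is the Jacobian of the genus $h$ curve $\mu^2=\bar S(z)$, and $\Theta$ is its theta divisor, which is irreducible and ample. On the level set, $\bar D$ is a nonzero translation-invariant vector field $e$ of $J$.
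\end{itemize}

\begin{lemma}\label{L4}
If $\varphi$ is entire on $\mathbb C\times M$ and $T\varphi=0$, then $\bar K\varphi=0$.
\end{lemma}

\begin{proof}
Fix $x$ and restrict $\varphi$ to a level set $J\setminus\Theta$. Let $Z$ be the analytic set of points $q\in J$ with $q+\mathbb Ce\subset\Theta$. An ample divisor is preserved by only finitely many translations, so $Z\ne\Theta$. Since $\Theta$ is irreducible, $Z$ is empty or has codimension at least two in $J$.

For $q\notin\Theta$, the function $s\mapsto\varphi(x+s,q+se)$ is defined on the complement of a discrete subset of $\mathbb C$. Its derivative is zero, so it is constant.

Given $q_0\in\Theta\setminus Z$, choose $s$ with $q_0+se\notin\Theta$. Then the formula
\[
\varphi(x,q)=\varphi(x+s,q+se)
\]
extends $\varphi(x,\cdot)$ holomorphically across $q_0$. So $\varphi(x,\cdot)$ extends to $J\setminus Z$, and then to the compact variety $J$. It is therefore constant on the level set.

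The field $\bar K$ is tangent to these level sets, and their union is dense in $M$. Hence $\bar K\varphi=0$.
\end{proof}

\subsection{Transformations of order less than $N_V$}

\begin{proof}[Proof of \textup{(a)}]
Members of the hierarchy retain $V$ by (K1). Conversely, let $F$ retain $V$ and let $\ord F\le N_V-1$. We show that $G=[K,F]$ vanishes near every jet at which $W_1\cdots W_{r-1}\ne0$. Such jets are dense, so the result will follow from (K2).

\emph{Step 1: the first integral.} By \eqref{ord}, $\ord Q\le\nu-2$. By the proof of (b), $X$ is a first integral and $\partial X/\partial u_{\nu-1}=Q$. Hence
\[
X=Q\,u_{\nu-1}+Y,
\]
where $Q$ and $Y$ are defined on a small box $\mathcal U$ in the variables $x,u_0,\dots,u_{\nu-2}$, on which $W_1\cdots W_{r-1}\ne0$.

The converse part of Lemma~\ref{L1} recovers $F$ and the $A_i$ from $Q$ and $X$ as polynomials in $u_{\nu-1},u_\nu,\dots$, with coefficients defined on $\mathcal U$. We may therefore regard them as defined for all values of these variables. The identities $\gamma_iF=DA_i$ persist.

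Where $W_{r-1}\ne0$, the map
\begin{equation}\label{chart}
(x,u_0,\dots,u_{\nu-1})\mapsto(x,c,p),\qquad (c,1)=w^r,
\end{equation}
is a diffeomorphism onto the real set $\bar W_{r-1}\ne0$, which does not meet $\mathbb C\times\Sigma$. Indeed, $(c,1)=w^r$ is equivalent to $D^l\gamma^c=0$ for $l\le r-2$, with $c$ held constant. These equations in turn say that $u_j=\bar u_j$ for $d\le j\le\nu-1$.

In the coordinates \eqref{chart}, $X$ becomes
\[
\varphi=\bar X=\bar A_r+\sum_{i<r}c_i\bar A_i .
\]
Since $\bar\omega=0$, we have $T\varphi=0$.

If $r=1$, the equation $P\varphi=0$ just says that $X$ is affine in $u_{\nu-1}$. Let $r\ge2$. Comparing the coefficients of $u_\nu$ in \eqref{w} gives
\[
\partial w^r/\partial u_{\nu-1}=-w^{r-1}/\omega_{r-1}=-v/W_{r-1},
\]
and the right-hand side does not depend on $u_{\nu-1}$. So, as $u_{\nu-1}$ varies, $p$ stays fixed and $c$ moves uniformly along a straight line in the direction $v$. Since $X$ is affine in $u_{\nu-1}$, we again get $P\varphi=0$.

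Lemmas~\ref{L3} and~\ref{L4} now give
\begin{equation}\label{Kphi}
\bar K\varphi=0 .
\end{equation}

\emph{Step 2: the commutator.} Put
\[
A_i^G=\partial_KA_i-\bigl(F\,D^2\gamma_i-DF\,D\gamma_i+\gamma_iD^2F+2u\gamma_iF\bigr).
\]
The total derivative of the bracket is
\[
F\,(D^3+2uD)\gamma_i+\gamma_i\bigl(D^3F+2D(uF)\bigr).
\]
By (K1),
\[
D\partial_KA_i=\partial_K(\gamma_iF)=F\,(D^3+2uD)\gamma_i+\gamma_i\,\partial_KF .
\]
Hence $DA^G_i=\gamma_iG$, so $G$ retains $V$. Let $Q^G$ and $X^G=w^r\cdot A^G$ be the functions given by Lemma~\ref{L1}.

The terms of order $\ord F+3$ cancel in $[K,F]$. Therefore
\[
\ord G\le N_V+1=\nu+r-1 .
\]
By \eqref{ord}, $\ord Q^G\le\nu$. Then $DX^G=\omega Q^G$ shows that $\ord X^G\le\nu-1$. Consequently $X^G$ is determined by its restriction to solutions of \eqref{nov}, through \eqref{chart}.

On these solutions $w^r=(c,1)$, and $\gamma^c$ vanishes together with its derivatives. So the bracket in $A^G$ does not contribute to $w^r\cdot A^G$. By \eqref{Kphi},
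\[
\overline{X^G}=\bar K\bar A_r+\sum_{i<r}c_i\bar K\bar A_i=\bar K\varphi=0 .
\]
Thus $X^G=0$. It follows that $Q^G=0$, and then $G=0$.
\end{proof}

\textbf{Remark 1.} The nonlinearity of KdV is essential for (a). The linear equation $u_t=u_3$ has a conservation law with generating function $u_6$, for which $d+2r-3=5$. Yet the third-order term $4u_1u_3-3u_2^2$ retains this law, because $u_1u_3u_6\equiv\frac32u_2u_4^2$ and $u_2^2u_6\equiv2u_2u_4^2$.

\section{Polynomial transformations of the least order}\label{ex}

\subsection{Transformations that retain one law}

Here $N_V=d-1$. By (K1) there is a polynomial $I$, of order $d-1$, with $DI=\gamma_1u_1$. For any function $\psi$, the perturbation $F=\psi(I)u_1$ retains $\gamma_1$, since $\gamma_1F=\psi(I)DI$. The choice $\psi(I)=I$ gives a polynomial of order $d-1$ outside the hierarchy.

For the energy this gives the first-order term in
\[
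u_t=2uu_x+u_{xxx}+\lambda\,u_x(3u_x^2+2u^3).
\]

\textbf{Remark 2.} This term is not of the form $g_2^{-1}D(g_2^2\Phi)$ with smooth $\Phi$, which was used in \cite{Sam}. All terms of that form vanish on the solutions of $g_2=0$, and this one does not.

\subsection{Transformations that retain two laws}

Here $N_V=d+1$. By (K1), $W_2\equiv2\gamma_1D\gamma_2\equiv0$, so $W_2=DI$ for a polynomial $I$ of order $d$. Put
\[
F=\gamma_1^{-1}D\bigl(\gamma_1^2\psi(I)\bigr)=2\psi(I)D\gamma_1+\gamma_1D\psi(I).
\]
Then $\gamma_1F\equiv0$, and
\[
\gamma_2F\equiv-\psi(I)W_2=-\psi(I)DI\equiv0 .
\]
The coefficient of $u_{d+1}$ in $F$ is $\gamma_1^2\psi'(I)$. So $\psi(I)=I^2$ gives a polynomial of order $d+1$ outside the hierarchy.

For mass and energy we obtain $F=D\bigl((u_2+u^2)^2\bigr)$. For momentum and energy we have $I=uu_2-u_1^2+\frac13u^3$, and already $\psi(I)=3I$ gives the nontrivial term
\[
F=3u^2u_3+3uu_1u_2-6u_1^3+5u^3u_1 .
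\]

\subsection{Transformations that retain mass, momentum and energy}

Here $N_V=5$. By (a), the only perturbations of order at most four that retain all three quantities are the combinations of $u_1$ and $u_3+2uu_1$. At order five there is a new one:
\[
F=Db,\qquad b=18uu_4+9u_1u_3-27u_2^2+30u^2u_2+30uu_1^2+5u^4 .
\]
It clearly retains the mass. Further, $g_1F\equiv-u_1b$ and $g_2F\equiv-(u_3+2uu_1)b$. Both are total derivatives, because
\begin{align*}
u_1b&=D\bigl(18uu_1u_3-9uu_2^2-9u_1^2u_2+15u^2u_1^2+u^5\bigr),\\
(u_3+2uu_1)b&=D\bigl(9uu_3^2-9u_2^3+36u^2u_1u_3-3u^2u_2^2-24uu_1^2u_2\\
&\qquad\quad+6u_1^4+5u^4u_2+20u^3u_1^2+\tfrac53u^6\bigr).
\end{align*}
The leading term of $F$ is $18uu_5$, so $F$ lies outside the hierarchy. This completes the proof of (c).

\section*{Conclusion}

We have determined how high the order of a perturbation of KdV must be if it is to retain $r$ given conservation laws, of top order $d\ge2$, without belonging to the hierarchy. The answer is $d+2r-3$. Below this order, retaining the given laws forces retaining all of them. At this order, the retaining perturbations are parametrized by the first integrals of one ordinary differential equation.

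Part (a) holds for all smooth perturbations, polynomial ones included. For $r\ge3$, however, our general examples of order $d+2r-3$ are rational. Apart from the case of mass, momentum and energy, we have not decided whether the least polynomial order is then $d+2r-3$ or $d+2r-1$. The magnetohydrodynamic system also considered in \cite{Sam} is not covered by our argument.

\end{document}
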